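\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}

\title{A maximum principle proof of global existence for the spherically symmetric compressible Navier--Stokes--Poisson equations on solid balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Huang and Lei proved that the compressible Navier--Stokes--Poisson equations with viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$ have global classical solutions on a ball for large spherically symmetric data. We give a short proof that treats both dimensions, both signs of the force, and the cases $\alpha<1$ and $\alpha=1$ together. After one entropy estimate, the maximum principle bounds the velocity and the effective velocity pointwise. The lower barrier for the velocity is constant in space, and the upper barrier is a multiple of $r^{(N-1)(1-\alpha)/\alpha}$. Both density bounds then follow from one integration in $r$, and no higher moments of the velocities are needed. The argument covers $\frac12<\alpha\le1$, $\gamma>1$ for $N=2$, and $\frac45<\alpha\le1$, $\frac43<\gamma<(2\alpha-1)(5-\frac2\alpha)$ for $N=3$. These ranges contain the earlier ones.
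\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=B_R\subset\mathbb R^N$ with $N=2,3$. A viscous barotropic gas moving in its own force field has a density $\rho$, a velocity $\bu$ and a potential $\Phi$ that solve
\begin{equation}\label{NSP}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla\rho^\gamma
 =\dv(\mu(\rho)\mathcal D\bu)+\nabla(\lambda(\rho)\dv\bu)-\rho\nabla\Phi,\\
\Delta\Phi=\kappa(\rho-\bar\rho).
\end{cases}
\end{equation}
Here $\mathcal D\bu$ is the symmetric part of $\nabla\bu$. The constant $\kappa$ is positive for a gaseous star and negative for a plasma. We take
\[
\mu(\rho)=\rho^\alpha,\qquad \lambda(\rho)=(\alpha-1)\rho^\alpha,
\]
and impose
\begin{equation}\label{IBC}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad
\bu|_{\partial\Omega}=0,\qquad
\partial_n\Phi|_{\partial\Omega}=0,\qquad \int_\Omega\Phi\,d\bx=0.
\end{equation}
The Neumann condition forces $\bar\rho$ to be the mean of $\rho_0$, and $\Phi$ is determined by $\rho$ at every time. We consider spherically symmetric, or radial, solutions:
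\[
\rho=\rho(r,t),\qquad \bu=u(r,t)\frac{\bx}{r},\qquad \Phi=\Phi(r,t),\qquad r=|\bx|.
\]

The viscosities satisfy $\lambda=\rho\mu'-\mu$, so the Bresch--Desjardins (BD) entropy \cite{BD,BDL} is available. Without the Poisson term, this entropy led to global weak solutions in the work of Guo--Jiu--Xin \cite{GJX}, Li--Xin \cite{LX} and Vasseur--Yu \cite{VY}. Large radial strong solutions on domains containing the origin were obtained by Zhang \cite{Z}, Huang--Meng--Zhang \cite{HMZ}, Chen--Zhang--Zhu \cite{CZZ1,CZZ2} and Q.~Lei \cite{Lei}. Fan--Huang--Lei \cite{FHL} added the Poisson term and proved four global existence theorems for \eqref{NSP}--\eqref{IBC}, according as $N=2$ or $3$ and $\alpha<1$ or $\alpha=1$.

In \cite{FHL,HMZ,Lei} the density is controlled through the moments $\int\rho|u|^{2n}$ and $\int\rho|w|^{2n}$, where $w=u+\rho^{-1}(\rho^\alpha)_r$ is the effective velocity. For $\alpha<1$ the viscous term is coercive only when $n$ lies below a threshold depending on $\alpha$, and this has to be balanced against the Sobolev embeddings that give the two density bounds. For $\alpha=1$, the lower bound in \cite{FHL} needs a further argument with $n\to\infty$. We replace all of these steps by one comparison argument.

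Pointwise arguments for effective quantities have a history. In one dimension, Haspot \cite{H} excluded vacuum through an $L^\infty$ bound on the effective velocity; see also \cite{BH,CDNP}. The work closest to ours in method is that of Huang--Li \cite{HL1,HL2} on radial flows with $\alpha>1$ and no Poisson term. They use the same nondivergence equations for $(u,w)$ as we do, and apply coupled maximum principles to bound the density from below. Those arguments come after an upper bound for the density, which they derive from higher moments. Our comparison is made before the density is known to be bounded, and it yields both bounds. The general device is that of an invariant region \cite{CCS}.

\section{Main results}

Write $Q_T=\Omega\times(0,T)$. Let $W^{2,1}_p(Q_T)$ be the space of $y$ with $y,\nabla y,\nabla^2y,y_t\in L^p(Q_T)$.

\begin{defi}
A radial solution of \eqref{NSP}--\eqref{IBC} is \emph{strong} on $[0,T]$ if $\rho\in W^{1,6}(Q_T)$, $\rho>0$ on $\overline{Q_T}$, and $\bu\in W^{2,1}_6(Q_T)$. It is \emph{classical} on $I=[t_0,T]$ if $\rho>0$ and, for every $J=[\tau,T]$ with $t_0<\tau<T$,
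\begin{equation}\label{class}
\begin{cases}
\rho\in C(I;H^3),\quad \rho_t\in C(I;H^2),\quad \rho_{tt}\in L^\infty(I;L^2)\cap L^2(I;H^1),\\
\bu\in C(I;H^1_0\cap H^3)\cap L^2(I;H^4)\cap L^\infty(J;H^4),\\
\bu_t\in L^\infty(I;H^1_0)\cap L^2(I;H^2)\cap L^\infty(J;H^2),\\
\bu_{tt}\in L^2(I;L^2)\cap L^\infty(J;L^2)\cap L^2(J;H^1),\\
\nabla\Phi\in C(I;H^4),\quad \nabla\Phi_t\in L^\infty(I;H^3),\quad \nabla\Phi_{tt}\in L^\infty(I;H^1).
\end{cases}
\end{equation}
A \emph{global classical solution} is one that is classical on $[0,T]$ for all $T>0$.
\end{defi}

The last notion is that of \cite{FHL}. A solution that is classical on $[0,T]$ is strong there.

\begin{thm}\label{main}
Let $\kappa\ne0$, and assume that
\begin{equation}\label{range}
\begin{aligned}
&N=2,\qquad \tfrac12<\alpha\le1,\qquad \gamma>1,\\
\text{or}\quad&N=3,\qquad \tfrac45<\alpha\le1,\qquad \tfrac43<\gamma<(2\alpha-1)\bigl(5-\tfrac2\alpha\bigr).
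\end{aligned}
\end{equation}
Let the initial data be radial, with
\begin{equation}\label{data}
(\rho_0,\bu_0)\in H^3(\Omega),\qquad \min_{\overline\Omega}\rho_0>0,\qquad \bu_0|_{\partial\Omega}=0.
\end{equation}
Then \eqref{NSP}--\eqref{IBC} has a unique global radial strong solution. It is classical on $[t_0,T]$ whenever $0<t_0<T$, and
\begin{equation}\label{bounds}
C(T)^{-1}\le\rho\le C(T),\qquad |\bu|+|\nabla\rho|\le C(T)\qquad\text{on }\overline\Omega\times[0,T],
\end{equation}
where $C(T)$ depends only on $T$, the parameters and the data. It is a global classical solution if and only if the data satisfy the compatibility condition
\begin{equation}\label{compat}
\dv(\mu(\rho_0)\mathcal D\bu_0)+\nabla(\lambda(\rho_0)\dv\bu_0)=\nabla\rho_0^\gamma\quad\text{on }\partial\Omega.
\end{equation}
\end{thm}

\begin{rmk}
The range \eqref{range} contains those of Theorems 2.1--2.4 in \cite{FHL}. For $N=2$ these require $\frac12<\alpha\le1$ and $\gamma>2-\alpha$. For $N=3$ and $\alpha=1$ they require $\frac43<\gamma<3$, as we do. For $N=3$ and $\alpha<1$ they require $\alpha>\frac56$ and $\frac43<\gamma<4\alpha-1-\alpha^2$. The difference
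\[
(2\alpha-1)\bigl(5-\tfrac2\alpha\bigr)-(4\alpha-1-\alpha^2)=\alpha^2+6\alpha-8+\tfrac2\alpha
\]
equals $\frac{17}{180}$ at $\alpha=\frac56$ and increases on $[\frac56,1]$.
\end{rmk}

\begin{rmk}
Condition \eqref{compat} says that $\bu_t|_{t=0}$ vanishes on $\partial\Omega$. It is not listed in \cite{FHL}, but it is implicit there, because the class \eqref{class} with $t_0=0$ forces it. For example, no solution in that class has $\bu_0=0$ and $\rho_0'(R)\neq0$. Thus Theorem~\ref{main} gives the conclusion of \cite{FHL} for all data for which it can hold. For the remaining data in \eqref{data}, only the regularity at $t=0$ is weaker.
\end{rmk}

The proof has three steps.
\begin{itemize}
\item The energy and the BD entropy give $\rho\le Cr^{-\sigma}$ for every $\sigma>\frac{N-2}{2\alpha-1}$. This is also the starting point of \cite{FHL,HMZ}.
\item With $k=(N-1)(1-\alpha)/\alpha$ and $M(t)=M_0e^{\Lambda t}$, the solution stays in the region
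\[
|w|<M(t),\qquad -M(t)<u<M(t)(r/R)^k\qquad(0<r\le R).
\]
The obstacle to a maximum principle is the quadratic term $\alpha(w-u)(u_r-ku/r)$ in the equation for $u$. It has a good sign on the lower barrier and vanishes on the upper barrier. Near the origin the viscous damping $\rho^{\alpha-1}u/r^2$ dominates the pressure and the field, and elsewhere the growth rate $\Lambda$ does.
\item It follows that $(\log\rho)_r$ is integrable on $(0,R)$, which gives \eqref{bounds}. The momentum equation is then uniformly parabolic with bounded coefficients, and one linear estimate continues the solution.
\end{itemize}
These steps occupy Section~\ref{sec:global}. Section~\ref{sec:local} supplies the routine local theory, whose proof is omitted in \cite{FHL}. Besides Lemma~\ref{LSU}, we take for granted only textbook facts about Sobolev spaces, the Laplace and heat equations, and Schauder's fixed point theorem.

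\section{Preliminary}

Assume \eqref{range} from now on. Integrals without limits are over $\Omega$. Set
\[
m=N-1,\qquad k=\frac{m(1-\alpha)}{\alpha},\qquad
a=\alpha\rho^{\alpha-1},\qquad b=\frac\gamma\alpha\rho^{\gamma-\alpha},
\]
\[
\bg=\frac{\nabla\rho^\alpha}{\rho}=a\nabla\log\rho,\qquad \bw=\bu+\bg=w(r,t)\frac{\bx}{r}.
\]
Since $N(1-\alpha)<1$, we have $0\le k<1$ and, for every vector field $\bz$,
\begin{equation}\label{coercive}
|\nabla\bz|^2-(1-\alpha)(\dv\bz)^2\ge c_0|\nabla\bz|^2,\qquad c_0=1-N(1-\alpha)>0.
\end{equation}

For a radial field, $\nabla\bu$ is symmetric and $\nabla\dv\bu=\Delta\bu$. The momentum equation therefore reads
\begin{equation}\label{ueq}
\bu_t-a\Delta\bu=F(\rho,\bu):=(\bg-\bu)\cdot\nabla\bu+(\alpha-1)\bg\dv\bu-b\bg-\nabla\Phi .
\end{equation}
If $G'(\rho)=\alpha\rho^{\alpha-2}$, then $G(\rho)_t+\bu\cdot\bg+a\dv\bu=0$. Taking the gradient and using $\nabla a=(\alpha-1)\bg$ gives
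\[
\bg_t+\bu\cdot\nabla\bg+\bg\cdot\nabla\bu+a\Delta\bu+(\alpha-1)\bg\dv\bu=0 .
\]
Adding \eqref{ueq}, we obtain the BD equation
\begin{equation}\label{weq}
\bw_t+\bu\cdot\nabla\bw=-b(\bw-\bu)-\nabla\Phi .
\end{equation}
For a strong solution this computation is valid in distributions. With $D_t=\partial_t+u\partial_r$, the radial forms of \eqref{ueq} and \eqref{weq} are
\begin{align}
D_tu&=a\Bigl(u_{rr}+\frac mr u_r-\frac m{r^2}u\Bigr)+\alpha(w-u)\Bigl(u_r-\frac kr u\Bigr)-b(w-u)-\Phi_r,\label{ur}\\
D_tw&=-b(w-u)-\Phi_r.\label{wr}
\end{align}
The Poisson and continuity equations give
\begin{equation}\label{field}
\Phi_r=\frac{\kappa}{r^m}\int_0^r(\rho-\bar\rho)s^m\,ds,\qquad
\nabla\Phi_t=-\kappa\rho\bu,\qquad \int\rho=\bar\rho\,|\Omega|.
\end{equation}

We quote the following linear facts from \cite[Chapter II, Lemmas 3.3 and 3.4; Chapter IV, Theorem 9.1]{LSU}. Note that $6>N+2$.

\begin{lema}\label{LSU}
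{\rm(i)} If $y\in W^{2,1}_6(Q_T)$, then $y$ and $\nabla y$ are H\"older continuous on $\overline{Q_T}$, and $y(t)\in W^{5/3,6}(\Omega)$ for $0\le t\le T$. The corresponding norms are bounded by $C\|y\|_{W^{2,1}_6(Q_T)}$.

{\rm(ii)} Let $A\in C(\overline{Q_T})$ be positive, let $f\in L^6(Q_T)$, and let $y_0\in W^{5/3,6}(\Omega)$ vanish on $\partial\Omega$. Then the problem $y_t-A\Delta y=f$, $y|_{\partial\Omega}=0$, $y(0)=y_0$ has a unique solution in $W^{2,1}_6(Q_T)$, and
\[
\|y\|_{W^{2,1}_6(Q_T)}\le C(A,T,\Omega)\bigl(\|f\|_{L^6(Q_T)}+\|y_0\|_{W^{5/3,6}}\bigr).
\]
\end{lema}

The next lemma is proved in Section~\ref{sec:local}, independently of Section~\ref{sec:global}.

\begin{lema}[Local theory]\label{local}
{\rm(i)} Let $\rho_0\in W^{1,6}(\Omega)$ and $\bu_0\in W^{5/3,6}(\Omega)$ be radial, with $\min\rho_0>0$ and $\bu_0|_{\partial\Omega}=0$. Then a strong solution exists for a short time. Strong solutions are unique.

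{\rm(ii)} Under \eqref{data}, a strong solution on $[0,T]$ satisfies $\rho\in C^1(\overline{Q_T})$, $\bw\in C([0,T];H^2)$ and $\bw_t\in C([0,T];H^1)$, and $\bu_t,\nabla^2\bu$ are continuous on $\overline\Omega\times(0,T]$. It is classical on $[t_0,T]$ for $0<t_0<T$. It is classical on $[0,T]$ if and only if \eqref{compat} holds.
\end{lema}

\section{Global classical solutions away from vacuum}\label{sec:global}

Assume \eqref{data}, and let $[0,T^*)$ be the maximal interval of existence of the strong solution. Fix a finite $T\le T^*$. All estimates below are for $0\le t<T$, and $C$ depends only on $T$, the parameters and the data.

\subsection{A priori estimates: lower-order estimates}

Fix a number $\sigma$ such that
\begin{equation}\label{sigma}
\sigma>\frac{N-2}{2\alpha-1},\qquad \sigma(2-\alpha)<2,\qquad \sigma(\gamma+1-2\alpha)<2-k.
\end{equation}
For $N=2$, any small $\sigma>0$ will do. For $N=3$, the last two inequalities at $\sigma=\frac1{2\alpha-1}$ read $\alpha>\frac45$ and $\gamma<(2\alpha-1)(3-k)$. Since $3-k=5-\frac2\alpha$, both hold by \eqref{range}, and we take $\sigma$ slightly larger.

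We begin with a radial inequality of Strauss type \cite{S}.

\begin{lema}\label{radial}
For $\beta>0$ and $\nu>N-2$,
\[
\rho^\beta(r,t)\le C_{\beta,\nu}\,r^{-\nu}\bigl(1+\|\nabla\rho^{\beta/2}(t)\|_{L^2}^2\bigr),\qquad 0<r\le R.
\]
\end{lema}

\begin{proof}
By conservation of mass, $\rho(r_*,t)\le2\bar\rho$ for some $r_*\in[R/2,R]$. Both $r$ and $r_*$ lie in $[r/2,R]$, so
\[
\bigl|\rho^{\beta/2}(r,t)-\rho^{\beta/2}(r_*,t)\bigr|^2
\le\int_{r/2}^R\frac{ds}{s^m}\int_0^R|\partial_s\rho^{\beta/2}|^2s^m\,ds
\le Cr^{-\nu}\|\nabla\rho^{\beta/2}\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lema}\label{entropy}
We have $\rho(r,t)\le Cr^{-\sigma}$ for $0<r\le R$.
\end{lema}

\begin{proof}
Put $\beta=\gamma+\alpha-1$ and
\[
E(t)=\int\Bigl(\frac\rho2\bigl(|\bu|^2+|\bw|^2\bigr)+\frac{2\rho^\gamma}{\gamma-1}-\frac1\kappa|\nabla\Phi|^2\Bigr).
\]
Multiply the momentum equation in \eqref{NSP} by $\bu$ and \eqref{weq} by $\rho\bw=\rho\bu+\nabla\rho^\alpha$, then add and integrate. We have $\rho b(\bw-\bu)=\nabla\rho^\gamma$, and the continuity equation and \eqref{field} give
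\[
\int\bu\cdot\nabla\rho^\gamma=\frac d{dt}\int\frac{\rho^\gamma}{\gamma-1},\qquad
\int\rho\bu\cdot\nabla\Phi=-\frac1{2\kappa}\frac d{dt}\int|\nabla\Phi|^2 .
\]
The viscous dissipation is nonnegative by \eqref{coercive}. Hence
\begin{equation}\label{Eineq}
E'+\frac{4\alpha\gamma}{\beta^2}\|\nabla\rho^{\beta/2}\|_{L^2}^2
\le-\int\nabla\rho^\alpha\cdot\nabla\Phi
=\kappa\int\rho^\alpha(\rho-\bar\rho)\le C+C\int\rho^{1+\alpha}.
\end{equation}

Since $\gamma>2-\frac2N$, we can choose $q\in(1,\min\{\gamma,2\})$ and $\nu$ with $N-2<\nu<N(q-1)$. By H\"older's inequality,
\[
\int\rho^{2-q}r^{-\nu}\le\Bigl(\int\rho\Bigr)^{2-q}\Bigl(\int r^{-\nu/(q-1)}\Bigr)^{q-1}\le C .
\]
Lemma~\ref{radial} then gives $\int\rho^{\beta+2-q}\le C(1+\|\nabla\rho^{\beta/2}\|_{L^2}^2)$. As $\beta+2-q>1+\alpha$, Young's inequality lets us absorb the last term of \eqref{Eineq}. Thus $E'\le C$, and so $E\le C$.

Next, conservation of mass and H\"older's inequality give
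\[
\Bigl(\int_0^r\rho s^m\,ds\Bigr)^2\le C\Bigl(\int_0^r\rho s^m\,ds\Bigr)^q\le Cr^{N(q-1)}\int\rho^q .
\]
Since $N(q-1)-m>-1$ and $q<\gamma$, it follows from \eqref{field} that
\[
\frac1{|\kappa|}\int|\nabla\Phi|^2\le C+C\int\rho^q\le C+\int\frac{\rho^\gamma}{\gamma-1}.
\]
Therefore $E\le C$ implies $\int\rho(|\bu|^2+|\bw|^2)\le C$, and
\[
\|\nabla\rho^{\alpha-1/2}\|_{L^2}^2=\Bigl(\frac{2\alpha-1}{2\alpha}\Bigr)^2\int\rho|\bw-\bu|^2\le C.
\]
Now apply Lemma~\ref{radial} with the exponents $2\alpha-1$ and $(2\alpha-1)\sigma>N-2$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{barrier}
We have $|u|+|w|\le C$ on $[0,R]\times[0,T)$.
\end{prop}

\begin{proof}
Let
\[
\varphi(r)=(r/R)^k,\qquad
M(t)=\bigl(1+\|\bw(0)\|_{L^\infty}+R\|\nabla\bu_0\|_{L^\infty}\bigr)e^{\Lambda t},
\]
where $\Lambda>0$ will be chosen last. No constant in this proof depends on $\Lambda$. We claim that
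\begin{equation}\label{region}
\max\{|w|,\,-u,\,u/\varphi\}<M(t)\qquad\text{on }[0,R]\times[0,T).
\end{equation}
Since $|u|\le r\|\nabla\bu(t)\|_{L^\infty}$ and $k<1$, the function $u/\varphi$ extends continuously by zero to $r=0$. Both $u$ and $u/\varphi$ vanish at $r=0$ and $r=R$, and \eqref{region} holds at $t=0$. If the claim fails, there is a first time $t_1\in(0,T)$ at which equality holds at some point $r_1$. At that time $|u|,|w|\le M$ on $[0,R]$.

We first bound the field at time $t_1$. We have $|\rho_r|=\alpha^{-1}\rho^{2-\alpha}|w-u|\le CMr^{-\sigma(2-\alpha)}$ by Lemma~\ref{entropy}. Since $\sigma(2-\alpha)<2$ and $M\ge1$,
\[
\int_0^R\rho\,dr=R\rho(R,t_1)-\int_0^Rr\rho_r\,dr\le CM .
\]
By \eqref{field}, $|\Phi_r|\le|\kappa|\int_0^R(\rho+\bar\rho)\,dr\le C_1M$. We now evaluate the equations at $(r_1,t_1)$.

\medskip
\noindent\textbf{Case 1: $\pm w=M$.} Along the particle path through $(r_1,t_1)$ we have $\pm w<M$ at earlier times, so $\pm D_tw\ge\Lambda M$. This includes $r_1=R$, where the path is stationary. By \eqref{wr},
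\[
\Lambda M\le-b(M\mp u)+C_1M\le C_1M .
\]
Thus $\Lambda\le C_1$.

\medskip
\noindent\textbf{Case 2: $u=-M$.} Then $0<r_1<R$, $u_r=0$, $u_{rr}\ge0$ and $D_tu\le-\Lambda M$. Moreover $0\le w-u\le2M$, so the term $\alpha(w-u)(u_r-ku/r)$ is nonnegative. Dividing \eqref{ur} by $M$ gives
\[
\Lambda+\frac{ma}{r_1^2}\le2b+C_1 .
\]

\medskip
\noindent\textbf{Case 3: $u/\varphi=M$.} Then $0<r_1<R$, and $u-M\varphi$ has a spatial maximum at $r_1$. Hence
\[
u_r=\frac{ku}{r_1},\qquad u_{rr}\le\frac{k(k-1)u}{r_1^2},\qquad D_tu=u_t+\frac{ku^2}{r_1}\ge\Lambda u .
\]
The term $\alpha(w-u)(u_r-ku/r)$ vanishes. Dividing \eqref{ur} by $M$ gives
\[
\Bigl(\Lambda+\frac{(1-k)(m+k)a}{r_1^2}\Bigr)\varphi(r_1)\le2b+C_1 .
\]

\medskip
Since $m\ge1$ and $\varphi\le1$, Cases 2 and 3 both imply
\begin{equation}\label{contact}
\Bigl(\Lambda+\frac{(1-k)a}{r_1^2}\Bigr)\Bigl(\frac{r_1}{R}\Bigr)^k\le2b+C_1 .
\end{equation}
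Drop $\Lambda$ from \eqref{contact}. By Lemma~\ref{entropy} and $0\le1-\alpha\le\gamma+1-2\alpha$,
\[
1-k\le Cr_1^{2-k}\bigl(\rho^{\gamma+1-2\alpha}+\rho^{1-\alpha}\bigr)\le Cr_1^{\,2-k-\sigma(\gamma+1-2\alpha)} .
\]
The last exponent is positive by \eqref{sigma}, so $r_1\ge\delta$ for some $\delta>0$ independent of $\Lambda$. Then \eqref{contact} and Lemma~\ref{entropy} give
\[
\Lambda\le(R/\delta)^k\bigl(C\delta^{-\sigma(\gamma-\alpha)}+C_1\bigr)=:C_2 .
\]
The choice $\Lambda=1+\max\{C_1,C_2\}$ excludes all three cases and proves \eqref{region}.
\end{proof}

\begin{prop}\label{density}
We have $C^{-1}\le\rho\le C$ and $|\nabla\rho|\le C$ on $\overline\Omega\times[0,T)$.
\end{prop}

\begin{proof}
By Lemma~\ref{entropy} and Proposition~\ref{barrier},
\[
|(\log\rho)_r|=\alpha^{-1}\rho^{1-\alpha}|w-u|\le Cr^{-\sigma(1-\alpha)} .
\]
This is integrable on $(0,R)$, because $\sigma(1-\alpha)\le\frac12\sigma(2-\alpha)<1$. Since $\rho(\cdot,t)$ takes its mean value $\bar\rho$ somewhere, $|\log(\rho/\bar\rho)|\le C$. The same identity now bounds $\rho_r$.
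\end{proof}

\subsection{A priori estimates: higher-order estimates}

\begin{lema}\label{higher}
The solution is strong on the closed interval $[0,T]$.
\end{lema}

\begin{proof}
By Proposition~\ref{density}, $\rho(t)$ stays in a compact subset of $C(\overline\Omega)$. On such a set the metrics of $C(\overline\Omega)$ and $H^{-1}(\Omega)$ are uniformly equivalent. Since $\rho_t=-\dv(\rho\bu)$ is bounded in $H^{-1}$, the functions $\rho$ and $a$ extend to positive continuous functions on $\overline{Q_T}$.

Propositions~\ref{barrier} and~\ref{density} also give $|F|\le C(1+|\nabla\bu|)$ in \eqref{ueq}. For $T'<T$, apply Lemma~\ref{LSU}(ii) on $Q_T$ with $A=a$ and $f=\mathbf 1_{\{t<T'\}}F$. The resulting solution equals $\bu$ on $Q_{T'}$. Using $\|\nabla\bu\|_{L^6}\le\varepsilon\|\nabla^2\bu\|_{L^6}+C_\varepsilon\|\bu\|_{L^6}$, we get
\[
\|\bu\|_{W^{2,1}_6(Q_{T'})}\le C+C\|\nabla\bu\|_{L^6(Q_{T'})}\le C+\tfrac12\|\bu\|_{W^{2,1}_6(Q_{T'})},
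\]
with $C$ independent of $T'$. Hence $\bu\in W^{2,1}_6(Q_T)$, and the continuity equation gives $\rho\in W^{1,6}(Q_T)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $T^*<\infty$, and take $T=T^*$. By Proposition~\ref{density} and Lemmas~\ref{higher} and~\ref{LSU}(i), $\rho(T^*)$ is positive and Lipschitz, and $\bu(T^*)\in W^{5/3,6}$ vanishes on $\partial\Omega$. Lemma~\ref{local}(i) continues the strong solution beyond $T^*$, a contradiction. Thus $T^*=\infty$. Propositions~\ref{barrier} and~\ref{density} give \eqref{bounds}, and Lemma~\ref{local} gives uniqueness and the assertions about regularity.
\end{proof}

\begin{rmk}
The assumption $\gamma>\frac43$ was used only for the Poisson terms in Lemma~\ref{entropy}. If $\kappa<0$, every term of $E$ is nonnegative and $\kappa\int\rho^\alpha(\rho-\bar\rho)=\kappa\int(\rho^\alpha-\bar\rho^\alpha)(\rho-\bar\rho)\le0$. For plasmas, $\frac43$ may therefore be replaced by $1$ in \eqref{range}.
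\end{rmk}

\section{Local existence and regularity}\label{sec:local}

We prove Lemma~\ref{local}. The methods of this section are standard.

\subsection{Two linear lemmas}

\begin{lema}\label{transport}
Let $\bv\in W^{2,1}_6(Q_T)$ vanish on $\partial\Omega$, and let $Y$ be $W^{1,6}(\Omega)$ or $H^2(\Omega)$. If $c,f\in L^1(0,T;Y)$ and $y_0\in Y$, then
\[
y_t+\bv\cdot\nabla y+cy=f,\qquad y(0)=y_0,
\]
has a unique distributional solution in $C([0,T];L^2)$. It belongs to $C([0,T];Y)$, with a bound depending only on $T$ and the norms of $\bv,c,f,y_0$.
\end{lema}

\begin{proof}
Let $X(\xi,t)$ be the flow of $\bv$. By Lemma~\ref{LSU}(i), $(\xi,t)\mapsto(X(\xi,t),t)$ is a $C^1$ diffeomorphism of $\overline{Q_T}$. Differentiate $X_t=\bv(X,t)$ twice in $\xi$. Since $\nabla\bv$ is bounded and $\nabla^2\bv\in L^1(0,T;L^6)$, Gronwall's inequality shows that $X$, and hence its spatial inverse, lies in $C([0,T];W^{2,6})$. By the chain rule, composition with either map is bounded on $Y$ and strongly continuous in $t$. In the variables $(\xi,t)$ the equation is a linear ordinary differential equation with coefficients in the Banach algebra $Y$, and the assertions follow from its solution formula.
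\end{proof}

In the next lemma $y$ is vector valued, and $B\nabla y=\sum_jB_j\partial_jy$ with matrices $B_j$.

\begin{lema}\label{diff}
Let $y\in W^{2,1}_2(Q_T)$ vanish on $\partial\Omega$ and solve $y_t=A\Delta y+B\nabla y+f$, where $A>0$ and
\[
A,\ A^{-1},\ A_t,\ B\in L^\infty(Q_T),\qquad B_t\in L^6(Q_T),\qquad f,\ f_t\in L^2(Q_T).
\]
Then $y_t\in W^{2,1}_2(\Omega\times(\tau,T))$ for $0<\tau<T$. This also holds for $\tau=0$ if $y(0)\in H^2$ and $y_1:=(A\Delta y+B\nabla y+f)|_{t=0}\in H^1_0$.
\end{lema}

\begin{proof}
Write $y^h(t)=(y(t)-y(t-h))/h$. Let $\chi(t)$ be smooth, zero near $t=0$ and equal to one for $t\ge\tau$. For small $h>0$, the function $z=\chi y^h$ has zero initial and boundary values, and
\[
z_t-A\Delta z-B\nabla z=\chi'y^h+\chi\bigl(A^h\Delta y(t-h)+B^h\nabla y(t-h)+f^h\bigr).
\]
The right side is bounded in $L^2(Q_T)$ uniformly in $h$, because $\nabla y\in L^\infty_tL^2_x\cap L^2_tL^6_x\subset L^3(Q_T)$. Multiplying by $-\Delta z$ and using Gronwall's inequality bounds $\nabla z$ in $L^\infty_tL^2_x$ and $\Delta z$ in $L^2(Q_T)$. So $z$ is bounded in $W^{2,1}_2(Q_T)$, and we let $h\to0$.

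For the last assertion, let $e^{s\Delta}$ be the Dirichlet heat semigroup, so that $e^{s\Delta}y_1\in W^{2,1}_2(Q_1)$. For $-1<t<0$ define
\[
A(t)=A(0),\qquad B(t)=B(0),\qquad y(t)=y(0)-\int_0^{-t}e^{s\Delta}y_1\,ds,
\]
and $f=y_t-A\Delta y-B\nabla y$. Then $f\in H^1(-1,0;L^2)$, and $f$ has no jump at $t=0$ by the definition of $y_1$. The first assertion therefore applies on $(-1,T)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Lemma~\ref{local}(i)]
Let $a_0=\alpha\rho_0^{\alpha-1}$, and let $C_0$ be the constant of Lemma~\ref{LSU}(ii) for $A=a_0$ on $Q_1$. Let $\mathcal K$ be the set of radial fields $\bv$ with
\[
\bv(0)=\bu_0,\qquad \bv|_{\partial\Omega}=0,\qquad
\|\bv\|_{W^{2,1}_6(Q_1)}\le C_0\bigl(1+\|\bu_0\|_{W^{5/3,6}}\bigr).
\]
By Lemma~\ref{LSU}, this convex set is nonempty, and it is compact for uniform convergence of $(\bv,\nabla\bv)$.

For $\bv\in\mathcal K$, solve $\rho_t+\dv(\rho\bv)=0$ with $\rho(0)=\rho_0$, and define $\Phi$ by the Neumann problem. Uniformly in $\bv$, the density is bounded above and away from zero, since $\dv\bv$ is bounded. It is bounded in $C([0,1];W^{1,6})$ by Lemma~\ref{transport}, and hence in $W^{1,6}(Q_1)\subset C^{1/3}(\overline{Q_1})$ by its equation. Consequently $|a-a_0|\le Ct^{1/3}$ and $\|F(\rho,\bv)(t)\|_{L^6}\le C$. Define $\bu=\Psi(\bv)$ on $Q_1$ by
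\[
\bu_t-a_0\Delta\bu=\mathbf 1_{\{t<T_0\}}\bigl[(a-a_0)\Delta\bv+F(\rho,\bv)\bigr],\qquad
\bu(0)=\bu_0,\qquad \bu|_{\partial\Omega}=0 .
\]
This field is radial, by uniqueness and invariance under $O(N)$. The right side has norm at most $CT_0^{1/6}$ in $L^6(Q_1)$, so $\Psi(\mathcal K)\subset\mathcal K$ for small $T_0$.

Suppose that $\bv_n\to\bv$ in $\mathcal K$. Then $\Delta\bv_n\rightharpoonup\Delta\bv$ in $L^6$. By compactness and uniqueness in Lemma~\ref{transport}, $\rho_n\to\rho$ uniformly and $\nabla\rho_n\rightharpoonup\nabla\rho$ in $L^6$. The right side above is affine in $(\Delta\bv,\nabla\rho)$ with uniformly convergent coefficients, so it converges weakly in $L^6$. Hence $\Psi(\bv_n)\to\Psi(\bv)$ weakly in $W^{2,1}_6$, and therefore in $\mathcal K$. Schauder's theorem gives a fixed point, which is a strong solution on $[0,T_0]$.

For uniqueness, take two strong solutions with the same data, and put $\eta=\rho-\rho'$ and $\bz=\bu-\bu'$. With $S=\rho^\alpha(\nabla\bu+(\alpha-1)\dv\bu\,\mathrm{Id})-\rho^\gamma\mathrm{Id}$, and $S'$ defined likewise,
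\begin{align*}
\eta_t+\dv(\eta\bu)&=-\dv(\rho'\bz),\\
\rho(\bz_t+\bu\cdot\nabla\bz)-\dv(S-S')&=-\eta(\bu'_t+\bu'\cdot\nabla\bu'+\nabla\Phi')-\rho\bigl(\bz\cdot\nabla\bu'+\nabla(\Phi-\Phi')\bigr).
\end{align*}
The velocity gradients are bounded, and $\rho'\in C([0,T];W^{1,6})$ by Lemma~\ref{transport}. Hence $(S-S'):\nabla\bz\ge c|\nabla\bz|^2-C\eta^2$ by \eqref{coercive}, and
\[
\|\dv(\rho'\bz)\|_{L^2}+\|\bz\|_{L^6}\le C\|\nabla\bz\|_{L^2},\qquad
\|\nabla(\Phi-\Phi')\|_{L^2}\le C\|\eta\|_{L^2}.
\]
Testing the two equations with $\eta$ and $\bz$ gives
\[
\frac d{dt}\int(\eta^2+\rho|\bz|^2)\le C\bigl(1+\|\bu'_t\|_{L^3}^2\bigr)\int(\eta^2+\rho|\bz|^2).
\]
By Gronwall's inequality, $\eta=0$ and $\bz=0$.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Lemma~\ref{local}(ii)]
\textbf{Step 1: the effective velocity.} By Lemma~\ref{transport}, $\rho\in C([0,T];W^{1,6})$. Equation \eqref{weq} is a transport equation with $c=b$, source $b\bu-\nabla\Phi$ and initial value in $H^2\subset W^{1,6}$. Lemma~\ref{transport} gives $\bw\in C([0,T];W^{1,6})$. The identity
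\begin{equation}\label{gradrho}
\nabla\rho=\alpha^{-1}\rho^{2-\alpha}(\bw-\bu)
\end{equation}
then shows that $\rho\in C([0,T];W^{2,6})$. We may now use Lemma~\ref{transport} with $Y=H^2$, and obtain $\bw\in C([0,T];H^2)$. The equations give $\bw_t\in C([0,T];H^1)$ and $\rho\in C^1(\overline{Q_T})$.

\medskip
\noindent\textbf{Step 2: one time derivative.} Write \eqref{ueq} as
\begin{equation}\label{lin}
\bu_t=a\Delta\bu+B\nabla\bu+f,\qquad f=-b(\bw-\bu)-\nabla\Phi,
\end{equation}
where $B$ is a linear function of $(\bu,\bw)$ with constant coefficients. By Step 1 and \eqref{field}, Lemma~\ref{diff} applies. At $t=0$ the right side of the equation lies in $H^1$. Since $\bu_0$ and $\nabla\Phi$ vanish on $\partial\Omega$, it lies in $H^1_0$ exactly when \eqref{compat} holds. Let $I=[t_0,T]$, where $t_0>0$, or $t_0=0$ if \eqref{compat} holds. Then
\[
\bu_t\in C(I;H^1_0)\cap L^2(I;H^2),\qquad \bu_{tt}\in L^2(I;L^2).
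\]
Elliptic regularity for $\Delta\bu=(\bu_t-B\nabla\bu-f)/a$ gives, in turn, $\bu\in C(I;H^2)$, $\bu\in C(I;H^3)$ and $\bu\in L^2(I;H^4)$. By \eqref{gradrho}, $\rho\in C(I;H^3)$, and so $\nabla\Phi\in C(I;H^4)$. It follows that $\rho\bu\in C(I;H^3)$ and $(\rho\bu)_t\in C(I;H^1)\cap L^2(I;H^2)$. Since $\rho_t=-\dv(\rho\bu)$ and $\nabla\Phi_t=-\kappa\rho\bu$, all the assertions of \eqref{class} on $I$ hold.

\medskip
\noindent\textbf{Step 3: a second time derivative.} On $I$, the field $y=\bu_t$ solves $y_t=a\Delta y+B\nabla y+f_1$ with $f_1=a_t\Delta\bu+B_t\nabla\bu+f_t$. We check that
\[
\partial_tf_1=a_{tt}\Delta\bu+B_t\nabla\bu_t+a_t\Delta\bu_t+B_{tt}\nabla\bu+f_{tt}\in L^2(\Omega\times I).
\]
Each of the first two terms is a product of a function in $L^2(I;L^6)$ and one in $L^\infty(I;L^6)$. In the next two, $a_t$ and $\nabla\bu$ are bounded. Finally,
\[
\bw_{tt}=f_t-\bu_t\cdot\nabla\bw-\bu\cdot\nabla\bw_t\in L^2(\Omega\times I),
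\]
so $B_{tt}$ and $f_{tt}$ belong to $L^2(\Omega\times I)$ by Step 2. Lemma~\ref{diff} now gives $\bu_{tt}\in W^{2,1}_2(\Omega\times J)$ for $J=[\tau,T]$, $\tau>t_0$. Hence $\bu_{tt}\in C(J;H^1)$ and $\bu_t\in C(J;H^2)$, and elliptic regularity gives $\bu\in C(J;H^4)$. This completes \eqref{class} and shows that $\bu_t$ and $\nabla^2\bu$ are continuous for $t>0$.

Conversely, \eqref{class} with $t_0=0$ implies $\bu_t\in C([0,T];H^1_0)$. Evaluating \eqref{lin} at $t=0$ then gives \eqref{compat}.
\end{proof}

\end{document}
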